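\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\dist{{\rm d_{BM}}}
\def\one{{\bf 1}}
\def\glued{{\bf w}}
\def\eps{\varepsilon}

\begin{document}

\title[Blocking by $n+2$ translates]{A body close to the cube can be\\ blocked by $n+2$ translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blocking number of a convex body in $\R^n$ is the least number of pairwise
non-overlapping translates which touch the body and leave no room for one more.
Zong conjectured that it always lies between $2n$ and $2^n$.
We disprove the lower bound in every dimension $n\geq 3$: arbitrarily close to the cube
in the Banach--Mazur metric there are convex bodies blocked by $n+2$ translates.
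Since $n$ translates never suffice, this determines the smallest blocking number to within one.
In other terms, the unit sphere of an $n$-dimensional normed space may contain a maximal
$1$-separated set with only $n+2$ points.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^n$. Two translates of $K$ {\it overlap} if they have a common
interior point, and {\it touch} if they intersect without overlapping.
Consider a family of pairwise non-overlapping translates, all of which touch $K$.
The family {\it blocks} $K$ if every translate touching $K$ overlaps one of its members.
The largest size of a blocking family is the translative kissing number of $K$.
The smallest size is {\it the blocking number} $b(K)$, introduced by Zong \cite{Z95}.
The main question about this quantity is the following; see \cite{DLMZ}, \cite{Z08} and
\cite[Chapter~2]{BMP}.

\begin{conjecture}[Zong]
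Every convex body $K$ in $\R^n$ satisfies $2n\leq b(K)\leq 2^n$.
\end{conjecture}

In the plane the two bounds coincide, and Zong proved that $b(K)=4$ for every convex disc
(see \cite{Z95,Z08}). Dalla, Larman, Mani-Levitska and Zong \cite{DLMZ} showed that the blocking number of
the cube is $2^n$, and that those of the Euclidean balls in $\R^3$ and $\R^4$ are $6$ and $9$.
They also obtained a lower bound under an additional hypothesis on the body.
Further examples and variants of the notion can be found in \cite{Yu,YZ} and in the survey \cite{Sw}.
To our knowledge, no body with $b(K)<2n$ has been found before.

The number $2n$ is a natural guess. If $\log_2 n<p<\infty$, the unit ball of $\ell_p^n$
is blocked by its $2n$ neighbors along the coordinate axes, because every unit vector
has a coordinate of absolute value greater than $1/2$. Moreover, the translation vectors of a blocking family
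span $\R^n$, so no family which is symmetric about the origin can do better.

Blocking is closely related to illumination. If $K$ is origin-symmetric, the translation vectors
of a blocking family, taken with the opposite sign, illuminate the boundary of $K$.
Thus the upper bound in Zong's conjecture would give the bound $2^n$ of the
Levi--Hadwiger--Gohberg--Markus conjecture for symmetric bodies; see \cite{G} for recent progress
on the latter. A smooth body is illuminated by $n+1$ directions.
Blocking is more demanding, since the light sources must act at a prescribed distance and must
stay apart from each other. In the plane these requirements raise the minimum from $3$ to $4$,
and the conjecture predicts that in general they raise it from $n+1$ to $2n$.

\medskip

Our starting point is the work of Livshyts and Tikhomirov \cite{LT}, who proved that a convex body
which is close to the cube and is not a parallelotope can be illuminated by $2^n-1$ directions.
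They begin with the standard illuminating set of the cube, glue two adjacent light sources into one,
and tilt the neighboring sources towards the place which has been vacated.
We apply this scheme to the $2n$ standard translates blocking a rounded cube.
In \cite{LT} the perturbation of the cube is given, and one light source is saved.
Here we are free to choose the perturbation, and it turns out that $n-1$ translates
can be glued at once. The result is the following theorem, where $\dist$ is the Banach--Mazur distance
and $B_\infty^n=[-1,1]^n$.

\begin{theor}\label{t: main}
For every $n\geq 3$ and $\delta>0$ there is an origin-symmetric convex body $K$ in $\R^n$ with
$\dist(K,B_\infty^n)\leq 1+\delta$ and
$$b(K)\leq n+2.$$
The same bound holds for all convex bodies sufficiently close to $K$ in the Hausdorff metric.
\end{theor}

Since $n+2<2n$ for $n\geq 3$, the conjecture fails in every dimension above two.
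By the last assertion, the counterexamples may be taken to be polytopes, or to be smooth and strictly convex.
Every convex body satisfies $b(K)\geq n+1$ (Lemma~\ref{l: lower} below), so that
$$n+1\leq \min_K b(K)\leq n+2.$$

\begin{rem}
The construction is explicit. For instance, the set of points in $\R^3$ such that
$$\sum_{i=1}^3\cosh(250\,x_i)\leq \frac{e^{250}}{2}
\quad\mbox{and}\quad |x_1+x_2|+\frac{|x_3|}{4}\leq 2$$
is blocked by five translates.
\end{rem}

\begin{rem}
Two questions remain open. We do not know whether the value $n+1$ is attained for some $n\geq 3$;
for $n=2$ it is not. Our argument also says nothing about the conjectured upper bound $2^n$.
\end{rem}

\section{Notation and preliminaries}

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$, $\langle\cdot,\cdot\rangle$ for the
inner product, and $\|x\|_\infty:=\max_i|x_i|$.
For a convex body $K$, let $\|\cdot\|_K$ be the norm whose unit ball is $\frac12(K-K)$.
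If $K$ is origin-symmetric, this unit ball is $K$ itself.

The translate $K+2s$ touches $K$ exactly when $\|s\|_K=1$, and $K+2s$ overlaps $K+2s'$
exactly when $\|s-s'\|_K<1$. We say that $s$ {\it covers} $x$ if $\|x-s\|_K<1$.
Then $b(K)$ is the least cardinality of a set $S$ of $\|\cdot\|_K$-unit vectors such that
\begin{itemize}
\item $\|s-s'\|_K\geq 1$ for any two distinct $s,s'\in S$;
\item every $\|\cdot\|_K$-unit vector is covered by an element of $S$.
\end{itemize}
Such a set will be called {\it a blocking set} for $K$. It is {\it strict} if
all the inequalities in the first condition are strict.

We need two elementary facts. The first is the usual lower bound for illumination.

\begin{lemma}\label{l: lower}
Every convex body $K$ in $\R^n$ satisfies $b(K)\geq n+1$.
\end{lemma}
\begin{proof}
If $|S|\leq n$, there is a linear functional $f$ of norm one with $f(s)\leq 0$ for all $s\in S$.
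Take a unit vector $x$ with $f(x)=1$. Then $\|x-s\|_K\geq f(x-s)\geq 1$ for all $s\in S$,
so $x$ is not covered.
\end{proof}

\begin{lemma}\label{l: stability}
Let $S$ be a finite strict blocking set for $K$. Then $b(L)\leq |S|$ for every convex body $L$
sufficiently close to $K$ in the Hausdorff metric.
\end{lemma}
\begin{proof}
By compactness, there is $\eta\in(0,1)$ such that $\min_{s\in S}\|x-s\|_K\leq 1-\eta$
whenever $\|x\|_K=1$, and $\|s-s'\|_K\geq 1+\eta$ for distinct $s,s'\in S$.
Put $\gamma:=\eta/4$. If $L$ is close enough to $K$, then
$$(1-\gamma)\|y\|_K\leq \|y\|_L\leq (1+\gamma)\|y\|_K\quad\mbox{for all }y\in\R^n.$$
The map $x\mapsto\widetilde x:=x/\|x\|_L$ is a bijection from the unit sphere of $\|\cdot\|_K$ onto
that of $\|\cdot\|_L$, and $\|\widetilde x-x\|_L=\big|1-\|x\|_L\big|\leq\gamma$. Hence
\begin{align*}
\min_{s\in S}\|\widetilde x-\widetilde s\|_L&\leq (1+\gamma)(1-\eta)+2\gamma<1,\\
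\|\widetilde s-\widetilde {s'}\|_L&\geq (1-\gamma)(1+\eta)-2\gamma>1\qquad(s\neq s').
\end{align*}
So the image of $S$ is a blocking set for $L$.
\end{proof}

\section{High-level structure of the proof}

Here we describe the body and its blocking set, state their properties as four lemmas,
and deduce Theorem~\ref{t: main}. The lemmas are proved in Section~\ref{s: proofs}.
The next three paragraphs are motivation only.

\medskip

A cube with slightly rounded edges has the blocking set $\{\pm e_1,\dots,\pm e_n\}$.
The first thing to try is to glue $-e_1,\dots,-e_n$ into a single vector near the vertex $(-1,\dots,-1)$.
This vector would cover the part of the boundary lying in the negative orthant.
The remaining parts of the facets $\{x_j=-1\}$ would be left to $e_1,\dots,e_n$,
which have to be tilted towards that vertex in order to reach them.

There is an obstacle. Suppose that $s,s'$ are unit vectors and that $s'$ covers $-s$, with
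$r:=\|s+s'\|_K\in(0,1)$. Then the unit vector $x:=(s+s')/r$ is not covered by $s$, for otherwise
$s'=r(x-s)+(1-r)(-s)$ would have norm less than one. For the same reason $x$ is not covered by $s'$.
So, once the glued vector covers the antipode of the tilted $e_j$, a point near the middle of an edge issuing from
$(-1,\dots,-1)$ has to be covered by a third vector, and there is no evident candidate.

To supply one, we keep both $e_n$ and $-e_n$, glue only $-e_1,\dots,-e_{n-1}$, and raise the glued
vector to the height $x_n=1/4$. The troublesome points are raised with it and come within reach of $e_n$.
We also shave the two edges $x_1=\dots=x_{n-1}=\pm1$ to a depth proportional to $|x_n|$.
This puts the glued vector on the boundary and keeps it at distance greater than one from the tilted $e_n$.

\medskip

We now give the definitions. Fix $n\geq 3$, and set
$$N:=n-1,\qquad \one:=e_1+\dots+e_N,\qquad q:=\sqrt{1+1/n}.$$
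Take any $0<t\leq\frac{1}{16N}$, and then choose $\lambda>0$ so large that
\begin{equation}\label{eq: lambda}
2n\,e^{-\lambda t/2}<1-\frac1q.
\end{equation}
Put $\eps:=\lambda^{-1}\ln q$. Since \eqref{eq: lambda} gives $\lambda t/2>\ln(2n)>\ln q$, we have
\begin{equation}\label{eq: eps}
0<\eps<\frac t2\leq\frac1{64}.
\end{equation}
The parameter $t$ governs the depth of the shaving, $\lambda$ the sharpness of the rounding,
and $\eps$ is the size of the tilt. Let $V:=\{\pm e_1,\dots,\pm e_n\}$, and define
\begin{gather*}
\phi_v(x):=e^{\lambda(\langle x,v\rangle-1)}\quad(v\in V),\qquad
\Phi(x):=\sum_{v\in V}\phi_v(x),\\
\Psi(x):=|\langle x,\one\rangle|+4Nt\,|x_n|.
\end{gather*}
Our body is
\begin{equation}\label{eq: body}\tag{$\star$}
K:=\big\{x\in\R^n:\ \Phi(x)\leq 1\ \mbox{ and }\ \Psi(x)\leq N\big\}.
\end{equation}
The example in the introduction corresponds to $n=3$, $t=1/32$ and $\lambda=250$.
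Up to a constant factor, $\Phi$ is the hyperbolic cosine potential familiar from vector
balancing games \cite{Sp}, and we will use it in a similar way.

The standard vectors which survive the gluing form the set
$$U:=\{e_1,\dots,e_N,e_n,-e_n\},\qquad |U|=n+1.$$
For $u\in U$, let $\one_u$ be the orthogonal projection of $\one$ onto $u^\perp$.
Thus $\one_u=\one-u$ for $u=e_1,\dots,e_N$, and $\one_u=\one$ for $u=\pm e_n$.

\begin{lemma}\label{l: body}
The set $K$ is an origin-symmetric convex body, and
$(1-4t)B_\infty^n\subset K\subset B_\infty^n$.
Its boundary contains the vector
$$\glued:=-(1-t)\one+\tfrac14 e_n$$
and, for each $u\in U$, a vector of the form
$$s_u:=\rho_u u-\eps\one_u,\qquad 1-\eps<\rho_u<1.$$
\end{lemma}

We call $\glued$ {\it the glued vector} and the $s_u$ {\it the tilted vectors}. Set
$$S:=\{\glued\}\cup\{s_u:\,u\in U\}.$$

\begin{lemma}\label{l: separation}
Any two distinct vectors $s,s'\in S$ satisfy $\|s-s'\|_K>1$.
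\end{lemma}

The glued vector is responsible for the following part of the boundary:
$$R:=\Big\{x\in\partial K:\ \max_{j\leq N}x_j\leq \frac t2\ \mbox{ and }\ |x_n|\leq\frac23\Big\}.$$

\begin{lemma}\label{l: glued}
Every point of $R$ is covered by $\glued$.
\end{lemma}

On the rest of the boundary the greedy choice works.

\begin{lemma}\label{l: tilted}
Let $x\in\partial K\setminus R$, and let $u\in U$ be a vector for which $\langle x,u\rangle$ is largest.
Then $x$ is covered by $s_u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t: main}]
Choose $0<t\leq\frac1{16N}$ with $(1-4t)^{-1}\leq 1+\delta$, take $\lambda$ as in \eqref{eq: lambda},
and define $K$ by \eqref{eq: body}. By Lemma~\ref{l: body}, we have $\dist(K,B_\infty^n)\leq 1+\delta$,
and $S$ consists of $n+2$ unit vectors. By Lemmas~\ref{l: separation}, \ref{l: glued} and~\ref{l: tilted},
it is a strict blocking set for $K$. Hence $b(K)\leq n+2$, and Lemma~\ref{l: stability}
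extends this bound to a neighborhood of $K$.
\end{proof}

\section{Proofs of Lemmas~\ref{l: body}--\ref{l: tilted}}\label{s: proofs}

The following observations will be used repeatedly.

\begin{Claim}\label{cl: basic}
Let $x\in\R^n$.
\begin{itemize}
\item[(a)] If $\Phi(x)\leq 1$, then $\|x\|_\infty<1$.
\item[(b)] If $\|x\|_\infty\leq 1-t/2$, then $\Phi(x)<1$.
\item[(c)] If $\|x\|_\infty<1$ and $|x_j|\leq 3/4$ for some $j\leq N$, then $\Psi(x)<N$.
\item[(d)] If $\Phi(x)<1$ and $\Psi(x)<N$, then $x$ is an interior point of $K$.
All other points of $K$ lie on its boundary.
\end{itemize}
\end{Claim}
\begin{proof}
If $\Phi(x)\leq 1$, then each of the positive numbers $\phi_v(x)$ is less than $1$, which is (a).
In (b), each of the $2n$ terms of $\Phi(x)$ is at most $e^{-\lambda t/2}$, and we apply \eqref{eq: lambda}.
In (c), we have $|\langle x,\one\rangle|\leq N-1/4$ and $4Nt|x_n|<1/4$.
The first part of (d) follows from continuity. For the second, note that $\Phi$ and $\Psi$ are convex,
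with $\Phi(0)<1$ and $\Psi(0)<N$. So, if $\Phi(x)=1$ or $\Psi(x)=N$, then $ax\notin K$ for every $a>1$.
\end{proof}

\subsection{Proof of Lemma~\ref{l: body}}

The functions $\Phi$ and $\Psi$ are even, convex and continuous, so $K$ is symmetric, convex and closed.
It lies in $B_\infty^n$ by Claim~\ref{cl: basic}(a). If $\|x\|_\infty\leq 1-4t$, then $\Phi(x)<1$ by
Claim~\ref{cl: basic}(b), and $\Psi(x)\leq N(1+4t)(1-4t)<N$. Thus $(1-4t)B_\infty^n\subset K$.

Since $\|\glued\|_\infty=1-t$, we have $\Phi(\glued)<1$, while $\Psi(\glued)=N(1-t)+Nt=N$.
Hence $\glued\in\partial K$.

Fix $u\in U$, and consider $g(\rho):=\Phi(\rho u-\eps\one_u)$. By Claim~\ref{cl: basic}(a), $g(1)>1$.
At $\rho=1-\eps$ the term $\phi_u$ equals $e^{-\lambda\eps}=1/q$, and each of the other terms is at most
$e^{\lambda(\eps-1)}\leq e^{-\lambda t/2}$. So $g(1-\eps)<1$ by \eqref{eq: lambda}, and there is
$\rho_u\in(1-\eps,1)$ with $\Phi(s_u)=1$. As $N\geq 2$, one of the first $N$ coordinates of $s_u$ equals $-\eps$,
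and Claim~\ref{cl: basic}(c) gives $\Psi(s_u)<N$. Hence $s_u\in\partial K$.
\qed

\subsection{Proof of Lemma~\ref{l: separation}}

We have to check that the difference of any two distinct elements of $S$ lies outside $K$.

Let $j\leq N$. The $j$-th coordinate of $s_{e_j}$ is greater than $1-\eps$, while the $j$-th coordinate of
every other element of $S$ is at most $-\eps$. So all differences involving $s_{e_j}$ lie outside $B_\infty^n$.

It remains to compare $s_{e_n}$, $s_{-e_n}$ and $\glued$. The last coordinate of $s_{-e_n}$ is less than $-3/4$,
and the last coordinates of $s_{e_n}$ and $\glued$ are at least $1/4$. So the two differences involving
$s_{-e_n}$ also lie outside $B_\infty^n$. Finally,
$$s_{e_n}-\glued=(1-t-\eps)\one+\big(\rho_{e_n}-\tfrac14\big)e_n.$$
Since $\rho_{e_n}>3/4$, we get from \eqref{eq: eps} that
$$\Psi(s_{e_n}-\glued)>N(1-t-\eps)+2Nt=N(1+t-\eps)>N.$$
Hence this difference lies outside $K$ as well.
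\qed

\subsection{Proof of Lemma~\ref{l: glued}}

Let $x\in R$ and $y:=x-\glued$. For $j\leq N$ we have $-1<x_j\leq t/2$, so that
$$-t<y_j\leq 1-\frac t2.$$
Also, $|y_n|\leq\frac23+\frac14\leq 1-\frac t2$. By Claim~\ref{cl: basic}(b), $\Phi(y)<1$.

Next, $x_j<-3/4$ for some $j\leq N$. Indeed, otherwise $\|x\|_\infty\leq 3/4$, and
parts (b)--(d) of Claim~\ref{cl: basic} would place $x$ in the interior of $K$.
For this index, $-t<y_j<1/4$, and Claim~\ref{cl: basic}(c) gives $\Psi(y)<N$.
Thus $y$ is an interior point of $K$.
\qed

\subsection{Proof of Lemma~\ref{l: tilted}}

Put
$$m:=\langle x,u\rangle=\max\{x_1,\dots,x_N,|x_n|\},\qquad
y:=x-s_u=x-\rho_u u+\eps\one_u.$$
We have $m<1$ because $x\in K$, and $m>t/2$ because $x\notin R$.
Since $\one_u$ is orthogonal to $u$ and $1-\eps<\rho_u<1$,
\begin{equation}\label{eq: own}
|\langle y,u\rangle|=|m-\rho_u|<\max\{1-m,\eps\}\leq 1-\frac t2.
\end{equation}
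We treat the two constraints in \eqref{eq: body} in turn.
The tilt decreases the terms of $\Phi$ which correspond to the vectors lost in the gluing,
but it increases some of the others. The choice of $\eps$ ensures that this increase
is outweighed by the removal of the term $\phi_u$.

\begin{Claim}\label{cl: phi}
We have $\Phi(y)<1$.
\end{Claim}
\begin{proof}
By \eqref{eq: own}, both $\phi_u(y)$ and $\phi_{-u}(y)$ are at most $e^{-\lambda t/2}$.
For any other $v\in V$ we have $\langle y,v\rangle=\langle x,v\rangle+\eps\langle\one_u,v\rangle$, that is,
$$\phi_v(y)=q^{\langle\one_u,v\rangle}\phi_v(x).$$
If $v\in U$, the exponent is $0$ or $1$. If $v\notin U$, then $v=-e_j$ with $j\leq N$ and $e_j\neq u$,
and the exponent is $-1$. Therefore
$$\Phi(y)\leq q\sum_{v\in U\setminus\{u\}}\phi_v(x)+\frac1q\sum_{v\in V\setminus U}\phi_v(x)+2e^{-\lambda t/2}.$$
By the choice of $u$, the number $\phi_u(x)$ is the largest of the $n+1$ numbers $\phi_v(x)$, $v\in U$. Hence
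$$\sum_{v\in U\setminus\{u\}}\phi_v(x)\leq\frac{n}{n+1}\sum_{v\in U}\phi_v(x)=\frac1{q^2}\sum_{v\in U}\phi_v(x).$$
Combining the last two estimates with $\Phi(x)\leq 1$ and \eqref{eq: lambda}, we obtain
\[
\Phi(y)\leq\frac{\Phi(x)}{q}+2e^{-\lambda t/2}<1.\qedhere
\]
\end{proof}

\begin{Claim}\label{cl: psi}
We have $\Psi(y)<N$.
\end{Claim}
\begin{proof}
By Claims~\ref{cl: phi} and~\ref{cl: basic}(a), $\|y\|_\infty<1$. There are three possibilities.

\smallskip

\noindent\textit{Case 1: $u=e_j$ for some $j\leq N$.}
Here $|y_n|=|x_n|\leq m$. Using \eqref{eq: own} for the $j$-th coordinate, and the inequality $4Nt\leq 1/4$, we get
$$\Psi(y)\leq N-1+\max\{1-m,\eps\}+\frac m4<N,$$
since $0<m<1$ and $\eps<3/4$.

\smallskip

\noindent\textit{Case 2: $u=\pm e_n$ and $m\leq 2/3$.}
Since $|x_n|=m\leq 2/3$ and $x\notin R$, there is $j\leq N$ with $x_j>t/2$. On the other hand, $x_j\leq m\leq 2/3$.
Hence $y_j=x_j+\eps$ lies in $(0,3/4)$, and Claim~\ref{cl: basic}(c) applies.

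\smallskip

\noindent\textit{Case 3: $u=\pm e_n$ and $m>2/3$.}
Now $|x_n|>2/3$, whereas $|y_n|<1/3$ by \eqref{eq: own}. Moreover,
$\langle y,\one\rangle=\langle x,\one\rangle+N\eps$. In view of \eqref{eq: eps},
\[
\Psi(y)\leq\Psi(x)+N\eps-\frac{4Nt}{3}<\Psi(x)\leq N.\qedhere
\]
\end{proof}

By Claims~\ref{cl: phi}, \ref{cl: psi} and~\ref{cl: basic}(d), the point $y=x-s_u$ lies in the interior of $K$.
This proves Lemma~\ref{l: tilted}.
\qed

\end{document}
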